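\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\0}{{\bf 0}}
\newcommand{\NN}{{\cal N}}
\newcommand{\Po}{{\cal P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\hT}{\hat{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A short proof of linear growth and logarithmic roughness
for ballistic deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For ballistic deposition (BD) on a flat $d$-dimensional substrate, Penrose
proved that the height above a point grows linearly in the time $t$, that its
variance stays away from zero, and that for $d=1$ the variance is at least of
order $\log t$. We give a short self-contained proof of these results, for both
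lattice and continuum BD. The variance bounds come from a single application of
the Cauchy--Schwarz inequality to a dual process, with no use of passage times
or normal approximation. They hold at all times and for every finite
neighbourhood. For the nearest-neighbour model on $\Z$, the variance is at
least $\frac12\log(1+2t)$.
\end{abstract}

\section{Introduction}

Ballistic deposition (BD) is a model for the growth of a rough surface.
Particles drop vertically, at random times and places, towards a
$d$-dimensional substrate, and each one freezes as soon as it touches the
substrate or an earlier particle. See \cite{BS} for the physical background.
When $d=1$, the scaling theory of Kardar, Parisi and Zhang \cite{KPZ} predicts
that the height above a given point at time $t$ has variance of order
$t^{2/3}$.

Much less has been proved. Sepp\"al\"ainen \cite{Sepp} obtained a strong law
for the nearest-neighbour lattice model. For general lattice and continuum
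models, Penrose \cite{Pen} showed that the height divided by $t$ converges in
every $L^p$, and that its variance is at least of order $\log t$ when $d=1$.
Sudijono \cite{Sud} recently proved an upper bound of order $t$ for the
nearest-neighbour model, and records Penrose's lower bound as the best
available. We know of no proof of that bound other than the original one.

Penrose's proof replaces the height by the maximum of a dual process grown from
a seed. Following Pemantle and Peres \cite{PP}, it then studies the time at
which this maximum passes a given level. The Kesten--Hammersley theorem and a
renewal-reward law of large numbers give the asymptotics of the variance of
this time, conditional on the jump chain. The Berry--Esseen theorem turns these
into an anti-concentration estimate, which is transferred back from times to
heights by an argument with medians.

In this paper we keep the duality and replace all the later steps by one
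observation. The maximum of the dual process has drift at least a constant
$\kappa>0$, since particles keep landing on its highest point. Its mean jump
rate at time $s$ is at most $b(s)=C(1+s)^d$. By the Cauchy--Schwarz inequality,
these two facts force the variance at time $t$ to be at least
$\kappa^2\int_0^t ds/b(s)$. This covers all dimensions at once, and removes the
assumption in \cite{Pen} that the neighbourhood is an interval. It applies
unchanged in the continuum, where \cite{Pen} only outlines the proof. We also
reduce the duality to a one-line identity, and linear growth to the ordinary
strong law. (The longer argument of \cite{Pen} does show something that ours
does not, beyond the theorems stated there: deviations of order
$\sqrt{\log t}$ have probability bounded away from zero.)

Several ingredients are borrowed. Time reversal, path counting and restarting
from the highest point are all used in \cite{Pen}, and the harmonic sum behind
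the logarithm is that of \cite{PP}. For the nearest-neighbour model, our forms
of the dual process and of the path estimate appear in \cite{Sud}. Describing a
particle by two contours and a max-plus linear map is standard for heaps of
pieces \cite{GM}. The key inequality, Lemma \ref{lemvar}, is proved by the
usual semigroup interpolation for a variance (see \cite{BGL}). It is a variant
of the kinetic uncertainty relation of Garrahan \cite{Gar} and Di Terlizzi and
Baiesi \cite{DB}. That relation has $t^2/\int_0^t b$ in place of
$\int_0^t 1/b$, and would give only a constant here when $d=1$. Long-time
refinements involving a harmonic mean of the rates are given in
\cite{Mac,Pre}. Generator methods are also used by Reese and Sethuraman
\cite{RS}, who obtain a logarithmic lower bound for the variance of passage
times in planar exponential last passage percolation.

\section{Lattice ballistic deposition}

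Fix a {\em displacement function} $D:\Z^d\to[-\infty,\infty)$ such that
$D(\0)=1$ and the neighbourhood $\NN:=\{x:D(x)>-\infty\}$ is finite. Particles
arrive at the sites of $\Z^d$ according to independent Poisson processes of
rate 1. All heights are initially zero. An arrival at $z$ changes the current
height function $\xi$ only at $z$, where the new value is
\begin{equation}
\max\{\xi(y)+D(z-y):y\in\Z^d\}.
\label{rule}
\end{equation}
The nearest-neighbour (NN) model has $\NN=\{x:\|x\|_1\le1\}$ and $D=0$ on
$\NN\setminus\{\0\}$. The next-nearest-neighbour (NNN) model has
$\NN=\{x:\|x\|_\infty\le1\}$ and $D=1$ on $\NN$.

Let $\xi_{t,Q}$ be the height function at time $t$ when only the arrivals in a
finite set $Q$ are kept. The height on the infinite substrate is
$\xi_t(x):=\lim_{Q\uparrow\Z^d}\xi_{t,Q}(x)$; we shall see that almost surely
the limit is attained for all large $Q$. Put
$$
h(t):=E[\xi_t(\0)],\qquad w^2(t):=\Var[\xi_t(\0)].
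$$
These are the thermodynamic limits of the mean height and squared width of the
interface \cite{Pen}, although we do not need that fact. The next two theorems
contain the main lattice results of \cite{Pen}.

\begin{theo}
\label{thlln}
There exists $\rho_1\in(0,\infty)$ such that, as $t\to\infty$, we have
$\xi_t(\0)/t\to\rho_1$ in $L^p$ for every $p\in[1,\infty)$. In particular
$h(t)/t\to\rho_1$.
\end{theo}

\begin{theo}
\label{thvar}
For every $d$ and $D$ there exists $c>0$ such that
\begin{equation}
w^2(t)\ge c\int_0^t\frac{ds}{(1+s)^d},\qquad t\ge0.
\label{main}
\end{equation}
Thus $\liminf_{t\to\infty}w^2(t)>0$ for all $d$, and
$\liminf_{t\to\infty}w^2(t)/\log t>0$ for $d=1$. Explicitly, if $d=1$ and
$\NN\subset[-r,r]$ with $r$ a positive integer, then
\begin{equation}
w^2(t)\ge\frac{\log(1+r(r+1)t)}{r(r+1)},\qquad t\ge0.
\label{explicit}
\end{equation}
\end{theo}

For the NN and NNN models on $\Z$, this gives $w^2(t)\ge\frac12\log(1+2t)$.

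\section{Continuum ballistic deposition}

Now the particles are closed balls in $\R^{d+1}$. Their horizontal positions
and arrival times form a Poisson process of unit intensity on
$\R^d\times(0,\infty)$. Their radii are independent marks with a common law $F$
on $(0,R_{\max}]$, where $R_{\max}<\infty$. Given a bounded Borel set
$Q\subset\R^d$, keep the balls whose positions lie in $Q$, and let each descend
until it touches $Q\times\{0\}$ or an earlier ball. For $x\in Q$, let
$H_{t,Q}(x)$ be the height of the highest point above $x$ of the deposit,
substrate included, at time $t$. Put $H_t(x):=\lim_{Q\uparrow\R^d}H_{t,Q}(x)$,
the limit being along any sequence of sets that eventually contain each bounded
set. Again the limit is almost surely attained. The main continuum results of
\cite{Pen} are contained in the following.

\begin{theo}
\label{thclln}
There exists $\rho_2\in(0,\infty)$ such that, as $t\to\infty$, we have
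$H_t(\0)/t\to\rho_2$ in $L^p$ for every $p\in[1,\infty)$. In particular
$E[H_t(\0)]/t\to\rho_2$.
\end{theo}

\begin{theo}
\label{thcvar}
For every $d$ and $F$ there exists $c>0$ such that
$$
\Var[H_t(\0)]\ge c\int_0^t\frac{ds}{(1+s)^d},\qquad t\ge0.
$$
Thus $\liminf_{t\to\infty}\Var[H_t(\0)]>0$ for all $d$, and
$\Var[H_t(\0)]\ge c\log(1+t)$ for $d=1$.
\end{theo}

\section{Proofs for lattice BD}
\label{secpf}

We use notation that will also serve in the continuum. Write $\Sb:=\Z^d$, let
$|Q|$ be the counting measure of $Q\subset\Sb$, and let $B_r(x)$ be the closed
Euclidean ball in $\Sb$ with centre $x$ and radius $r$. A {\em profile} is a
function $\Sb\to[-\infty,\infty)$ that is bounded above; its {\em support} is
the set where it is finite. Let $\delta_x$ be the profile equal to $0$ at $x$
and to $-\infty$ elsewhere. For profiles $\phi,\psi$ put
$$
\ip{\phi}{\psi}:=\sup_x\{\phi(x)+\psi(x)\},\qquad f(\psi):=\sup_x\psi(x).
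$$

Let $A:=\Z^d$ be the set of possible particles, with counting measure $\mu$.
The arrivals form a Poisson process $\Po$ on $A\times(0,\infty)$ with intensity
$\mu(da)\,ds$. Give particle $a$ the {\em location} $z(a):=a$ and the two
{\em contours} $\alpha_a:=D(a-\cdot)$ and $\beta_a:=\delta_a$. Define
\begin{equation}
T_a\phi:=\phi\vee(\ip{\phi}{\alpha_a}+\beta_a),\qquad
\hT_a\psi:=\psi\vee(\ip{\psi}{\beta_a}+\alpha_a).
\label{maps}
\end{equation}
Since $D(\0)=1$, the map $T_a$ is the update (\ref{rule}). Except when proving
(\ref{explicit}), we use only the following properties, in which $R$ and $K$
are positive constants.
\begin{enumerate}
\item[(A)] Translations of $\Sb$ act on $A$, preserve $\mu$, and translate
locations and contours. The set $A_Q:=\{a:z(a)\in Q\}$ has $\mu(A_Q)=|Q|$.
\item[(B)] The contours $\alpha_a,\beta_a$ are upper semicontinuous, have
support in $B_R(z(a))$, and satisfy $f(\alpha_a)+f(\beta_a)\le K$.
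\item[(C)] $\kappa:=\int_A(\alpha_a(\0)+\beta_a(\0))^+\mu(da)>0$.
\end{enumerate}
On the lattice they hold with $K=\max D$ and $\kappa=1$.

The maps (\ref{maps}) preserve order and commute with the addition of
constants. Directly from their definition,
\begin{gather}
\ip{T_a\phi}{\psi}
=\ip{\phi}{\psi}\vee(\ip{\phi}{\alpha_a}+\ip{\psi}{\beta_a})
=\ip{\phi}{\hT_a\psi},
\label{adj}\\
(\hT_a\psi)(x)\ge\psi(x)+(\alpha_a(x)+\beta_a(x))^+ .
\label{gain}
\end{gather}
Say that $\psi$ {\em accepts} $a$ if $\ip{\psi}{\beta_a}>-\infty$; otherwise
$\hT_a\psi=\psi$. Let $q(\psi)$ be the $\mu$-measure of the set of particles
accepted by $\psi$.

For bounded $Q$, define the {\em dual process} $X_{t,Q}$ by starting from
$\delta_\0$ and applying $\hT_a$ at each arrival $(a,s)\in\Po$ with $a\in A_Q$.
Its values are upper semicontinuous with bounded support, so the suprema below
are attained.

A {\em path} of length $k\ge0$ is a sequence $(a_1,s_1),\dots,(a_k,s_k)$ in
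$\Po$ with $s_1<\dots<s_k$ and $|z_i-z_{i-1}|\le2R$ for $1\le i\le k$, where
$z_i:=z(a_i)$ and $z_0:=\0$. Let $\ell_t$ be the greatest length of a path
completed by time $t$, and put $\Lambda_t:=B_{2R(\ell_t+1)}(\0)$.

\begin{lemm}
\label{lempath}
(i) For each $p\ge1$ there is a constant $C_p$ such that
$E[(1+\ell_t)^p]\le C_p(1+t)^p$ for all $t\ge0$.

(ii) For all bounded $Q$ and all $s\le t$, we have
$0\le f(X_{s,Q})\le K\ell_t$, and every particle accepted by $X_{s,Q}$ is
located in $\Lambda_t$.
\end{lemm}

\begin{proof}
With $m:=|B_{2R}(\0)|$, the expected number of paths of length $k$ completed by
time $t$ is $(mt)^k/k!$. Hence
$E[e^{\ell_t}]\le\sum_k e^k(mt)^k/k!=e^{emt}$. Therefore
$P[\ell_t>emt+y]\le e^{-y}$ for $y\ge0$, which gives (i).

For (ii), we claim that for each $x$ in the support of $X_{s,Q}$ there is a
path, completed by time $s$ and of length $k$ say, with $|x-z_k|\le R$ and
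$X_{s,Q}(x)\le Kk$. At time 0 the empty path will do. If an arrival $(a,s)$
raises the value at $x$, then $x\in B_R(z(a))$ and the new value is
$$
X_{s-,Q}(y)+\beta_a(y)+\alpha_a(x)\le X_{s-,Q}(y)+K
$$
for some $y\in B_R(z(a))$ in the old support. Appending $(a,s)$ to the path for
$y$ proves the claim by induction. It follows that $f(X_{s,Q})\le K\ell_t$ and
that the support lies in $B_{2R\ell_t+R}(\0)$. An accepted particle is located
within distance $R$ of the support. Finally, $X_{s,Q}(\0)\ge0$.
\end{proof}

By (ii), arrivals outside $\Lambda_t$ have no effect up to time $t$. So
$X_{t,Q}$ is the same for all $Q\supset\Lambda_t$. Call this profile $X_t$, and
put $M_t:=f(X_t)$. The next lemma is Penrose's duality.

\begin{lemm}
\label{lemdual}
Fix $t$. Almost surely $\xi_{t,Q}(\0)$ is the same for all $Q$ containing a
large enough ball, and this common value $\xi_t(\0)$ has the law of $M_t$.
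\end{lemm}

\begin{proof}
Let $a_1,\dots,a_n$ be the particles arriving in $Q$ by time $t$, in order. By
(\ref{adj}),
$$
\xi_{t,Q}(\0)=\ip{T_{a_n}\cdots T_{a_1}0}{\delta_\0}
=\ip{0}{\hT_{a_1}\cdots\hT_{a_n}\delta_\0}.
$$
The right side is $f(X_{t,Q})$ computed from the reflected arrivals $(a,t-s)$.
This reflection does not depend on $Q$ and preserves the law of $\Po$ on
$A\times(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlln}]
We need only the elementary half of the superconvolutive argument of
\cite{Ham}. Put $\rho_1:=\sup_{u\ge1}h(u)/u$. By Lemmas \ref{lempath} and
\ref{lemdual}, $h(u)=E[M_u]$ and $\rho_1<\infty$. Summing (\ref{gain}) at
$x=\0$ over the arrivals gives $h(u)\ge\kappa u$, so $\rho_1>0$.

Fix $u\ge1$. For $j\ge0$, let $x_j$ be the lexicographically first maximizer of
$X_{ju}$. Start a new dual process from $\delta_{x_j}$ at time $ju$, using the
same arrivals, and let $Y_j$ be its maximum at time $(j+1)u$. By (A) and the
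independence of $\Po$ over disjoint time intervals, the $Y_j$ are independent
copies of $M_u$. Since $X_{ju}\ge M_{ju}+\delta_{x_j}$, monotonicity gives
$M_{(j+1)u}\ge M_{ju}+Y_j$. As $M_t$ is nondecreasing, the strong law yields
$\liminf_t M_t/t\ge h(u)/u$ almost surely. Using a suitable sequence of values
of $u$, we get $\liminf_t M_t/t\ge\rho_1$ almost surely.

On the other hand $E[M_t/t]\le\rho_1$ for $t\ge1$, so by bounded convergence
$$
E|M_t/t-\rho_1|\le2E[(\rho_1-M_t/t)^+]\to0.
$$
By Lemma \ref{lempath}, $(M_t/t)_{t\ge1}$ is bounded in every $L^p$, so the
convergence holds in every $L^p$. Lemma \ref{lemdual} transfers it to
$\xi_t(\0)/t$.
\end{proof}

We turn to the variance. For bounded $Q$, the dual process is a Markov jump
process on the set of profiles it can reach, with generator
$$
Lg(\psi):=\int_{A_Q}\bigl(g(\hT_a\psi)-g(\psi)\bigr)\mu(da).
$$
We have $\mu(A_Q)<\infty$ and $0\le f(\hT_a\psi)\le f(\psi)+K$. Hence $L$ is a
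bounded operator for each of the norms $\|g\|_k:=\sup|g|/(1+f)^k$, $k=1,2$.
Conditioning on the number of arrivals shows that the transition semigroup is
the norm-convergent series $e^{sL}$.

\begin{lemm}
\label{lemvar}
Let $Q$ be bounded, and let $b$ be a positive continuous function with
$E[q(X_{s,Q})]\le b(s)$ for $0\le s\le t$. Then
$$
\Var[f(X_{t,Q})]\ge\bigl(E[Lf(X_{t,Q})]\bigr)^2\int_0^t\frac{ds}{b(s)}.
$$
\end{lemm}

\begin{proof}
Put $g_s:=e^{(t-s)L}f$ and
$$
G(s):=E[g_s(X_{s,Q})^2]=e^{sL}(g_s^2)(\delta_\0),\qquad
\Delta_s(a):=g_s(\hT_aX_{s,Q})-g_s(X_{s,Q}).
$$
Then $G(t)-G(0)=\Var[f(X_{t,Q})]$. The map $s\mapsto g_s$ is continuously
differentiable in $\|\cdot\|_1$, and so $s\mapsto g_s^2$ is continuously
differentiable in $\|\cdot\|_2$. Therefore
$$
G'(s)=e^{sL}\bigl(L(g_s^2)-2g_sLg_s\bigr)(\delta_\0)
=E\int_{A_Q}\Delta_s(a)^2\mu(da).
$$
The same integral without the square does not depend on $s$:
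$$
E\int_{A_Q}\Delta_s(a)\mu(da)=e^{sL}Le^{(t-s)L}f(\delta_\0)
=e^{tL}Lf(\delta_\0)=E[Lf(X_{t,Q})].
$$
Now $\Delta_s(a)=0$ unless $X_{s,Q}$ accepts $a$, and the set where this
happens has $(P\otimes\mu)$-measure at most $b(s)$. By the Cauchy--Schwarz
inequality,
$$
\bigl(E[Lf(X_{t,Q})]\bigr)^2\le b(s)\,G'(s).
$$
Divide by $b(s)$ and integrate over $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thvar}]
Let $x$ be a maximizer of $X_{t,Q}$. By (\ref{gain}), applying $\hT_a$ raises
the maximum by at least $(\alpha_a(x)+\beta_a(x))^+$. Every particle for which
this is positive is accepted, and so is located in $\Lambda_t$. By (A) and (C)
it follows that
$$
Lf(X_{t,Q})\ge\kappa\,{\bf 1}\{\Lambda_t\subset Q\}.
$$
Take $Q=B_n(\0)$ and let $n\to\infty$. Then $P[\Lambda_t\subset Q]\to1$, and
$f(X_{t,Q})\to M_t$ in $L^2$, being dominated by $K\ell_t$. Thus Lemmas
\ref{lemvar} and \ref{lemdual} give
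\begin{equation}
w^2(t)\ge\kappa^2\int_0^t\frac{ds}{b(s)}
\label{general}
\end{equation}
for any positive continuous $b$ such that $E[q(X_{s,Q})]\le b(s)$ for all $s$
and $Q$. By Lemma \ref{lempath}, $E[q(X_{s,Q})]\le E|\Lambda_s|\le C(1+s)^d$,
with $C$ independent of $s$ and $Q$. This proves (\ref{main}).

For (\ref{explicit}), note that on the lattice $q(\psi)$ is the size of the
support of $\psi$. When $d=1$, this is at most the number $I(\psi)$ of sites in
the smallest interval containing the support. An accepted arrival at distance
$j$ from one end of this interval moves that end by at most $(r-j)^+$. Hence
$LI\le2(1+\dots+r)=r(r+1)$. Since $I(\delta_\0)=1$, and $I$ is bounded for
fixed $Q$, we may take $b(s)=1+r(r+1)s$ in (\ref{general}).
\end{proof}

For non-interacting columns, $\NN=\{\0\}$, we can take $b=1$, and
(\ref{general}) gives the exact value $w^2(t)=t$.

\section{Proofs for continuum BD}

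\begin{proof}[Proof of Theorems \ref{thclln} and \ref{thcvar}]
It is enough to write the update in the form (\ref{maps}) and check (A)--(C).
Let $\Sb:=\R^d$, with $|Q|$ now Lebesgue measure. Let
$A:=\R^d\times(0,R_{\max}]$ and $\mu(dz,dr):=dz\,F(dr)$. The particle $a=(z,r)$
has location $z$ and contours
$$
\alpha_a(y)=\beta_a(y):=
\begin{cases}
\sqrt{r^2-|y-z|^2}&\text{if }|y-z|\le r,\\
-\infty&\text{otherwise.}
\end{cases}
$$

A ball centred above a point of $Q$ first meets $Q\times\{0\}$ exactly when it
first meets $\R^d\times\{0\}$. So we may take the initial height to be zero on
all of $\R^d$ without changing the heights above $Q$. Let $\phi$ be the current
height function, which is upper semicontinuous. When the centre of ball $a$ is
at height $v$, the ball occupies the interval $[v-\alpha_a(y),v+\beta_a(y)]$
above each $y\in B_r(z)$. It therefore lies strictly above the deposit while
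$v>\ip{\phi}{\alpha_a}$. It touches the deposit when $v=\ip{\phi}{\alpha_a}$,
because this supremum is attained. The new height function is thus
$\phi\vee(\ip{\phi}{\alpha_a}+\beta_a)=T_a\phi$.

Property (A) is clear, and (B) holds with $R=R_{\max}$ and $K=2R_{\max}$. The
constant
$$
\kappa=\int F(dr)\int_{|z|\le r}2\sqrt{r^2-|z|^2}\,dz
$$
is the mean volume of a ball, so (C) holds.

For measurability, regard a function of the profile
$\hT_{a_n}\cdots\hT_{a_1}\delta_\0$ as a function of $(a_1,\dots,a_n)$. The
contours are jointly upper semicontinuous in $(a,y)$, and sums, maxima and
suprema over compact sets preserve this property. Hence the functions used in
Section \ref{secpf} are measurable. The proofs of Theorem \ref{thlln} and of
(\ref{main}) now apply word for word, with $H$ in place of $\xi$.
\end{proof}

\end{document}
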